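\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\SS{\mathbb S}
\def\PP{\mathbb P}
\def\G{\mathcal G}
\def\K{\mathcal K}
\def\LL{\mathcal L}
\DeclareMathOperator\Div{div}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}

\title{Universality of steady Euler flows in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cardona, Miranda, Peralta-Salas and Presas proved that arbitrary dynamics can be embedded in a steady Euler flow, provided that the Riemannian metric is built from the given dynamics. We show that the Euclidean metric suffices. Every smooth time-periodic flow on a closed $d$-manifold is the restriction to an invariant submanifold of a smooth steady Euler flow on the whole of $\R^n$, for any $n\geq\max\{2d+6,21\}$. The realization is exact and needs no analyticity, genericity or stability assumption. In particular, every smooth diffeomorphism of a closed manifold is a return map of a Euclidean steady flow. The proof is a Nash iteration in which the role of the metric is played by infinitely many vortex tubes. They accumulate on the invariant submanifold and leave to infinity through contracting nozzles.
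\end{abstract}

\maketitle

\section{Introduction}

An ideal fluid in equilibrium on a Riemannian manifold is described by the stationary Euler equations
\begin{equation}\label{euler}
\nabla_uu=-\nabla p\,,\qquad \Div u=0\,.
\end{equation}
Tao's universality programme \cite{T1,T2,T3} asks which dynamical systems can be found inside the Euler equations when the dimension is allowed to be large. For steady solutions, Cardona, Miranda, Peralta-Salas and Presas \cite{CMPP} showed that every time-periodic flow on a closed manifold occurs on an invariant submanifold of a solution of \eqref{euler} on a sphere. They first embed the dynamics in a Reeb flow, and then choose a metric for which this flow solves \eqref{euler}. The metric is also one of the unknowns in \cite{CMPP2,T2,T3,TdL}. This leaves open whether the universality belongs to the fluid or to the geometry that has been made to carry it.

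For the Euclidean metric, \eqref{euler} is a determined system and much less is known. In $\R^3$, Enciso and Peralta-Salas \cite{EP1,EP2} realized arbitrary links and knotted tubes by Beltrami fields. Berger, Florio and Peralta-Salas \cite{BFP} proved that the return maps of such fields \emph{approximate} every area-preserving map of the disk. Cardona, Miranda and Peralta-Salas \cite{CMP} found one that is Turing complete on a non-compact invariant set. These results rest on the linear equation $\operatorname{curl}u=\lambda u$, which is special to dimension three and has only analytic solutions. In higher dimensions few Euclidean steady flows are known; see \cite{ASX}, and \cite{GMP} for a survey of universality.

Our goal is to prove exact universality, for all smooth dynamics, with the Euclidean metric. From now on $\R^n$ always carries this metric. A divergence-free field is called \emph{force-free} if it solves \eqref{euler} with $p=-\frac12|u|^2$, that is, with constant Bernoulli function. The solutions in \cite{CMPP} are of this type.

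\begin{defi}
A vector field $X$ on a closed manifold $P$ is \emph{realized in $\R^n$} if there are a smooth embedding $e:P\to\R^n$ and a smooth force-free field $u$ on the whole of $\R^n$ such that $e_*X=u$ along $e(P)$.
\end{defi}

The following is our main result.

\begin{theorem}\label{T1}
Let $u_0(\cdot,s)$, $s\in\SS^1$, be a smooth time-periodic vector field on a closed manifold $N$ of dimension $d$. Then the field $u_0(\cdot,s)+\partial_s$ on $N\times\SS^1$ is realized in $\R^n$ for every $n\geq\max\{2d+6,21\}$.
\end{theorem}

\begin{cor}\label{C1}
For the same values of $n$, every smooth diffeomorphism of $N$ is smoothly conjugate to the first return map of a steady Euler flow on $\R^n$ at a cross-section of a compact invariant submanifold.
\end{cor}

\begin{remark}
The definition of universality in \cite{CMPP} also covers non-periodic fields, through a proper embedding of $N\times\R$. That case is elementary. If $\phi_s$ is the flow of $u_0$ and $N\subset\R^{n-1}$, the map $(p,s)\mapsto(\phi_s^{-1}(p),s)$ sends $u_0+\partial_s$ to a constant field.
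\end{remark}

Both statements follow from a flexibility theorem that applies to arbitrary vector fields, with or without zeros.

\begin{theorem}\label{T2}
Let $n\geq21$, let $P$ be a closed manifold that embeds in $\R^{n-4}$, and let $X$ be a smooth vector field on $P$. For every sufficiently large $\Omega$, the field $X+\Omega\,\partial_t$ on $P\times\SS^1$ is realized in $\R^n$.
\end{theorem}

Theorem~\ref{T2} also yields a single steady flow containing any given countable family of dynamics, and a steady flow that simulates a universal Turing machine on a compact invariant manifold (Section~\ref{S4}). Our solutions are unbounded. Infinite energy is unavoidable for force-free fields, see Section~\ref{S6}.

Let us describe the proof. We start from a potential flow in which $P\times\SS^1$ is filled with closed stream lines and has a pair of strongly hyperbolic normal directions. We then try to prescribe the return map on $P$. Vorticity cannot be prescribed freely on $P\times\SS^1$, because it has to be invariant under the dynamics we are constructing. It can be prescribed on the stream lines that pass at a small distance $r$ and then leave. The velocity induced by such a vortex tube can be tuned to correct the return map at all frequencies up to almost $1/r$. A sequence of tubes with $r\to0$ then removes the error completely. To obtain a global solution we carry the tubes to infinity through accelerating nozzles. In high dimension the fluid there speeds up much faster than the vorticity is amplified, so the nonlinear problem remains a contraction. A last vortex, in a nozzle of its own, supplies the circulation around $\SS^1$.

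Several tools are borrowed. The use of Runge approximation to globalize steady flows is due to Enciso and Peralta-Salas \cite{EP1}, and it is combined with Melnikov integrals in \cite{BFP}. Transporting vorticity from a cross-section and then recovering the velocity is the method of Grad and Rubin \cite{GR}; see also \cite{Al,EPS}. A reflection is used to close stream lines in \cite{Lo}. The iteration with smoothing follows Nash \cite{Nash}.

The paper is organized as follows. Section~\ref{S2} collects the classical results that we use. In Section~\ref{S3} we construct entire steady flows with prescribed vortex tubes and state a theorem on their return maps. In Section~\ref{S4} we deduce the results above from that theorem, whose proof occupies Section~\ref{S5}. Section~\ref{S6} contains some final remarks. Smooth means $C^\infty$, and $\SS^1=\R/2\pi\mathbb Z$.

\section{Preliminaries}\label{S2}

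We identify vector fields with $1$-forms. The flow of $u$ is $\varphi_u^t$, the $C^k$ norm is $\|\cdot\|_k$, and the H\"older exponent is always $\alpha=1/3$.

\subsection{Velocity and vorticity}
Since $\nabla_uu=\iota_udu+\frac12d|u|^2$, a divergence-free field is force-free if and only if $\iota_udu=0$.

Let $\PP$ be the orthogonal projection of $L^2(\R^n)$ onto divergence-free fields. Then $\PP\gamma$ is the only divergence-free $L^2$ field with $d\PP\gamma=d\gamma$. Outside $\supp\gamma$ it equals $\K*\gamma$, where $\K$ is the Hessian of the fundamental solution of $-\Delta$. In particular,
\begin{equation}\label{off}
|D^k\PP\gamma(q)|\leq C_k\dist(q,\supp\gamma)^{-k-n/2}\|\gamma\|_{L^2}\,.
\end{equation}
For divergence-free $w$, $k\ge1$ and $s\leq1$, the rescaled interior Schauder estimate gives
\begin{equation}\label{sch}
\|w\|_{C^{k,\alpha}(B(q,s))}\leq C_k\|dw\|_{C^{k-1,\alpha}(B(q,2s))}+C_{k,s}\big(\|dw\|_{C^0(B(q,2s))}+\|w\|_{L^2}\big),
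\end{equation}
where the first constant does not depend on $s$.

\subsection{Harmonic approximation on unbounded sets}

\begin{theorem}[\cite{GGO}, see also {\cite[Chapter 3]{Ga}}]\label{runge}
Let $F\subset\R^n$ be a closed set whose complement in $\R^n\cup\{\infty\}$ is connected and locally connected. Every function harmonic near $F$ is a uniform limit on $F$ of functions harmonic on $\R^n$.
\end{theorem}

The hypothesis holds if $F$ is semialgebraic and $\R^n\setminus F$ is connected and unbounded. Indeed, the complement of the union of $F$ with a closed ball then has finitely many components, which gives local connectedness at infinity.

\subsection{Smoothing}
On $\R^n$ and on closed manifolds there are linear operators $\mathcal S_\lambda$, $\lambda\ge1$, such that for $0\le l\leq k$
\[
\|\mathcal S_\lambda f\|_k\leq C_k\lambda^{k-l}\|f\|_l\,,\qquad \|f-\mathcal S_\lambda f\|_l\leq C_k\lambda^{l-k}\|f\|_k\,.
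\]
We also use the interpolation inequality $\|f\|_l\leq C_k\|f\|_0^{1-l/k}\|f\|_k^{l/k}$; see \cite{Ha}. On $\R^n$ we take $\mathcal S_\lambda$ to be convolution with a radial kernel. To smooth a field on a compact set, we first cut it off outside a fixed neighborhood of that set.

\section{Entire steady flows with prescribed vortex tubes}\label{S3}

Write $n=m+4$, with $m\geq17$. Points of $\R^n$ are $q=(x,\zeta)$, where
\[
x\in\R^2,\qquad \zeta=(z,y)\in Z:=\mathbb C\times\R^m,\qquad z=\varrho e^{i\theta}.
\]
We identify $Z$ with $\{x=0\}$, and put $|x|=\max(|x_1|,|x_2|)$ and $y'=(y_1,\dots,y_{m-1})$. An object is \emph{symmetric} if it is invariant under each of the reflections $x_1\mapsto-x_1$ and $x_2\mapsto-x_2$. Symmetric fields are tangent to $Z$.

\subsection{A potential flow with closed stream lines}
On $Z\setminus\{z=0\}$ consider the multivalued harmonic function
\[
\Phi=\theta+\varepsilon\sum_{j=1}^m y_j\,\frac{\varrho^j-\varrho^{-j}}{2j}\,\sin j\theta\,,
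\]
and let $\psi_0^t$ be the flow of $\nabla\Phi$. The circle $\{\varrho=1,\,y=0\}$ is an orbit of period $2\pi$. It meets $\Sigma:=\{\theta=0\}\subset Z$ at $p_0=(1,0)$. The reflection $z\mapsto\bar z$ reverses the flow, and nearby orbits cross its fixed set at $\theta=0$ and at $\theta=\pi$. Hence they are all closed. We write their period as $2\pi+\ell$, so that $\ell$ is a smooth first integral near the circle.

\begin{lemma}\label{span}
For small $\varepsilon>0$, $d\ell(p_0)\neq0$ and the vectors
\[
V(t)=\big(D\psi_0^t(p_0)\big)^{-1}\nabla\ell\big(\psi_0^t(p_0)\big),\qquad 0<t<2\pi,
\]
span $Z$.
\end{lemma}

\begin{proof}
In the orthonormal frame $\partial_\varrho,\partial_\theta,\partial_{y_j}$, the adjoint of the linearized equation along the circle is
\[
\dot w_\varrho=2w_\theta-\varepsilon\sum_jw_j\sin jt\,,\qquad\dot w_\theta=0\,,\qquad\dot w_j=-\varepsilon w_\varrho\sin jt\,.
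\]
One solution is $g=\nabla\ell$. It has $g_\theta=0$ and tends to $4\pi\partial_\varrho$ as $\varepsilon\to0$, because the period is $2\pi\varrho^2$ when $\varepsilon=0$.

Suppose that the $V(t)$ fail to span for a sequence $\varepsilon\to0$. Then there are solutions $w$ with $|w(0)|=1$ and $w\cdot g\equiv0$. Differentiating this identity,
\[
w_\theta g_\varrho=\varepsilon\sum_j(w_jg_\varrho+w_\varrho g_j)\sin jt\,.
\]
Thus $w_\varrho\to0$ and $w_\theta=O(\varepsilon)$. Along a subsequence the $w_j$ tend to constants $c_j$, not all zero, and $\sum c_j\sin jt=\lim w_\theta/\varepsilon$ is constant. This is impossible.
\end{proof}

Fix such an $\varepsilon$, and times $t_1,\dots,t_{m+2}\in(0,2\pi)$ for which the $V(t_\nu)$ form a basis. The remaining data are fixed in the following order.
\begin{itemize}
\item A small number $\rho>0$.
\item An embedding of $P$ in the $m$-manifold $\Sigma\cap\{\ell=0\}$, with image very close to $p_0$. We identify $P$ with this image, so $\psi_0^{2\pi}$ is the identity on $P$.
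\item A small number $\delta>0$, and then a large number $\mu$.
\end{itemize}
Two further parameters will appear, a large speed $\Lambda$ and a small scale $r$. Constants $C,c$ may depend on the data above, but never on $\Lambda$ or $r$. Constants written $\bar C$ do not depend on $\mu$ either. For small $r$ we absorb constants into powers $r^{-C}$.

\subsection{Two nozzles and a vortex core}
The functions
\begin{align*}
h_1&=\frac1m\big(\cosh(\sqrt m\,x_1)-\cosh(\sqrt m\,x_2)\big)\prod_{j\leq m}\cos y_j\,,\\
h_2&=\sinh(\sqrt{m-1}\,y_m)\prod_{j<m}\cos y_j
\end{align*}
are harmonic. We shall use the fields $U_1=\nabla\Phi+\mu\nabla h_1$ and $\Lambda\nabla h_2$ on the disjoint closed sets
\begin{align*}
F_1&=\{\tfrac12\leq|z|\leq2,\ |y|\leq\rho\}\setminus\{|x|>2\rho,\ \re z<0,\ |\im z|<1/\mu\}\,,\\
F_2&=\{|z|\leq5,\ |x|\leq5\rho,\ |y'|\leq5\rho\}\cap\{\dist(\cdot,F_1)\geq1/(4\mu)\}\,.
\end{align*}
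The complement of $F_1$ is connected, as one sees by increasing $|y|$. The complement of $F_2$ is the union of two connected sets that intersect. By the Mayer--Vietoris sequence, the complement of $F_1\cup F_2$ is connected. It is unbounded, so Theorem~\ref{runge} applies to $F_1\cup F_2$.

The field $U_1$ has circulation $2\pi$ in $F_1$, which must be supplied by a vortex passing through the slit. Let $\pi_0(y)\in\R^{m-1}$ be the projection to $\{y_m=0\}$ along $\nabla h_2$. Explicitly,
\[
\sin(\pi_0(y)_j)=\sin y_j\cdot\cosh(\sqrt{m-1}\,y_m)^{1/(m-1)}.
\]
We define, extending by zero,
\[
\gamma_*=\chi_1(\re z)\,\chi_2(x,\pi_0(y))\,d\chi_3(\im z)\,,\qquad\omega_*=d\gamma_*\,.
\]
Here $\chi_1$ is supported in $[-4,0]$ and equals $1$ on $[-3,-\frac14]$. The symmetric function $\chi_2$ is supported in $\{|x|,|y'|\leq4\rho\}$ and equals $1$ on $\{|x|,|y'|\leq3\rho\}$. The derivative of $\chi_3$ is supported in $[-\frac1{2\mu},\frac1{2\mu}]$ and has integral $-2\pi$.

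The form $\gamma_*$ is bounded and its support has finite volume, so $w_*:=\PP\gamma_*$ is defined. The support of $\omega_*$ consists of trajectories of $\nabla h_2$ and lies at distance at least $1/(2\mu)$ from $F_1$. Since $|D^k\pi_0|\leq C_ke^{k|y_m|/4}$ there, \eqref{sch} shows that $\|w_*\|_{C^{1,\alpha}(B(q,1))}\leq Ce^{|y_m|}$, and that all derivatives of $w_*$ grow at most exponentially in $|y_m|$.

Near $F_1$, the form $\gamma_*$ equals $d\chi_3$ for $\re z<0$ and vanishes for $\re z>0$. So $d\theta-\gamma_*$ is exact there, and $U_1-w_*$ is the gradient of a function harmonic near $F_1$. By Theorem~\ref{runge} there is an entire harmonic function $h$ within $1/\Lambda$ of this function on $F_1$, and within $1/\Lambda$ of $\Lambda h_2$ on $F_2$. By averaging we take $h$ symmetric. Set
\[
U=\nabla h+w_*\,.
\]
Then $\Div U=0$ and $dU=\omega_*$. At distance at least $1/(16\mu)$ from the boundaries we have, in every $C^k$ norm,
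\begin{equation}\label{U}
U=U_1+O(1/\Lambda)\ \text{ in }F_1\,,\qquad U=\Lambda\nabla h_2+w_*+O(1/\Lambda)\ \text{ in }F_2\,.
\end{equation}

\begin{defi}
A field $u=U+v$ is \emph{admissible} if $v$ is smooth, symmetric and divergence-free, $\|v\|_{L^2}\leq1$, and $\|v\|_{C^{1,\alpha}(B(q,1))}\leq\delta e^{|q|}$ for all $q$.
\end{defi}

Let $Q=\{|x|\leq\frac32\rho,\ \frac35\leq|z|\leq\frac95,\ |y|\leq\frac34\rho\}$. On $Z\cap Q$ an admissible field is $O(\delta+1/\Lambda)$-close to $\nabla\Phi$ in $C^1$. By symmetry and the form of $h_1$, its trajectories in $Q$ satisfy
\begin{gather}
\dot x_1=a_1x_1\,,\quad\dot x_2=-a_2x_2\,,\quad|a_i-\mu|\leq\mu/200\,,\quad[a_i]_{C^\alpha}\leq\bar C\mu\,,\label{hyp}\\
|\dot z-u_z(0,\zeta)|\leq\bar C|x|\,,\qquad|\dot y-u_y(0,\zeta)|\leq\bar C|x|+\mu|x|^2\,.\label{tan}
\end{gather}
Moreover $|Du|\leq1.005\mu$ on $Q$.

\subsection{Sources and their tubes}
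Let $S=\{q\in Q:0<|x_1|=|x_2|<\rho/2\}$. By \eqref{hyp}, this hypersurface is transverse to every admissible field.

\begin{defi}
A \emph{source of scale $r$} is a smooth symmetric $1$-form $\sigma$ on $S$ with compact support in $\{r/4\leq|x|\leq e^\mu r\}$. It \emph{escapes} for an admissible field $u$ if every forward or backward trajectory from $\supp\sigma$ stays in $\{\frac34\leq|z|\leq\frac32,\ |y|\leq\rho/2\}$ until $|x|=\rho$, and at that moment $\theta$ is at distance at least $\mu^{-3/4}$ from $\pi$.
\end{defi}

The union of the trajectories through $\supp\sigma$ is the \emph{tube} of $\sigma$. Let $\pi_u$ be the projection to $S$ along $u$, and put $\gamma[u]=\pi_u^*\sigma$, extended by zero. In the same way, the trajectories through $\supp\omega_*\cap\{y_m=0\}$ form the \emph{core}. Pulling back $\omega_*|_{\{y_m=0\}}$ by the projection along $u$, again written $\pi_u$, defines a closed form $\omega_*[u]$. By construction,
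\begin{equation}\label{basic}
\iota_ud\gamma[u]=0\,,\qquad\iota_u\omega_*[u]=0\,.
\end{equation}
Fix a Lipschitz function $\tau\geq0$ on $\R^n$ that equals $\big||x_1|-|x_2|\big|$ on $F_1$ and $|y_m|$ on $F_2$.

\begin{lemma}\label{tube}
Let $u$ be admissible, and let $\sigma$ be a source of scale $r$ that escapes for $u$. Its tube is closed and lies in $F_1\cap\{|x|\geq r/4\}$. The core is closed and lies in $F_2$. Both stay at distance at least $1/(8\mu)$ from $\partial F_1\cup\partial F_2$. Integrating in time along any trajectory of the tube,
\[
\int|D\pi_u|^2\,dt\leq r^{-C},\qquad\text{and}\qquad\|d\gamma[u]\|_{C^\alpha(B(q,2))}\leq r^{-C}\|\sigma\|_2\,e^{0.7\tau(q)}.
\]
For the core and $\omega_*[u]$, the corresponding bounds are $C/\Lambda$ and $Ce^{0.7\tau(q)}$.
\end{lemma}

\begin{proof}
Consider a forward trajectory with $x_1>0$; the other cases are identical. It crosses $S$ with normal speed at least $r$, and reaches $x_1=\rho$ in time $O(\log(1/r))$. By Gronwall's inequality, this part contributes a factor $r^{-C}$ to the $C^{1,\alpha}$ bounds for $\pi_u$.

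From then on $u=\mu\nabla h_1+O(e^{x_1})$ and $\partial_1h_1\geq e^{4x_1}/\bar C$, so $x_1$ can be used as parameter. The field $\nabla h_1$ fixes $z$ and does not increase $|y|$ or $|x_2|$. Hence the variation of $z$ and the increase of $|y|$ and $|x_2|$ are at most $\bar C/\mu$. So the trajectory misses the slit, stays well inside $F_1$, and $\tau$ increases to infinity along it.

As $x_1\to\infty$, the field $u/u_{x_1}$ converges exponentially fast in $C^{1,\alpha}$ to
\[
\partial_{x_1}-m^{-1/2}\sum_j\tan y_j\,\partial_{y_j}\,,
\]
whose Lipschitz constant is less than $0.26$. Therefore, on a ball of radius $r^Ce^{-0.3\tau(q)}$ about a point $q$ of the tube,
\begin{equation}\label{Dpi}
|D\pi_u|\leq r^{-C}e^{0.3\tau(q)},\qquad[D\pi_u]_{C^\alpha}\leq r^{-C}e^{0.4\tau(q)}.
\end{equation}
The integral bound follows because $dt\leq Ce^{-4x_1}dx_1$ for $x_1\geq\rho$. For pairs of points in one such ball, the H\"older bound follows from \eqref{Dpi}. For other pairs it follows from $|d\gamma[u]|\leq r^{-C}\|\sigma\|_1e^{0.6\tau}$.

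For the core use $y_m$ as parameter. By \eqref{U}, the equations differ from those of $\nabla h_2$ by $O(\Lambda^{-1}e^{-3|y_m|})$ in $C^{1,\alpha}$. The latter do not expand distances as $|y_m|$ grows, so the trajectories of the core stay $O(1/\Lambda)$-close to those of $\nabla h_2$. The rest is as before, with $m-1\ge16$ in place of $m$ and $dt\leq C\Lambda^{-1}e^{-4|y_m|}dy_m$.
\end{proof}

We next compare the vorticities of two fields. Suppose that $\sigma$ escapes for all $u_s=u+s(u'-u)$, $0\leq s\leq1$. Write $\pi=\pi_{u_s}$ and $\dot\pi=\partial_s\pi$. Then $\partial_s\,d\gamma[u_s]=d\beta_s$, where $\beta_s=d\sigma(\dot\pi,D\pi\,\cdot\,)$, and
\[
u_s\cdot\nabla\dot\pi=-(u'-u)\cdot\nabla\pi\,,\qquad\dot\pi|_S=0\,.
\]
By the Cauchy--Schwarz inequality, along each trajectory
\[
\int|\beta_s|^2dt\leq C\|\sigma\|_1^2\Big(\int|D\pi|^2dt\Big)^2\int|u'-u|^2dt\,.
\]
Since $\Div u_s=0$, volume is the product of $dt$ and the flux through $S$. Integrating over $S$ and then over $s$, we obtain a form $\beta$ supported in $\{|x|\geq r/4\}$ with
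\begin{equation}\label{var}
d\gamma[u']-d\gamma[u]=d\beta\,,\qquad\|\beta\|_{L^2}\leq r^{-C}\|\sigma\|_1\|u'-u\|_{L^2}\,.
\end{equation}
The same holds for $\omega_*[u']-\omega_*[u]$, with $\beta$ supported in $F_2$ and $\|\beta\|_{L^2}\leq C\Lambda^{-1}\|u'-u\|_{L^2}$.

This argument also applies in $F_2$ to the segment from $\Lambda\nabla h_2$ to $u$. Their difference is bounded in $L^2$ on the cores, by \eqref{U} and because the cores have bounded volume. Thus
\begin{equation}\label{core}
\omega_*[u]-\omega_*=d\beta_*[u]\,,\qquad\|\beta_*[u]\|_{L^2}\leq C/\Lambda\,.
\end{equation}

\subsection{The nonlinear problem}
Let $\sigma_i$ be finitely many sources, of scales $r_i$. For an admissible field for which they all escape, put
\[
\G(u)=U+\PP\Big(\beta_*[u]+\sum_i\gamma_i[u]\Big).
\]
Then $d\G(u)=\omega_*[u]+\sum d\gamma_i[u]$. By \eqref{basic}, \emph{every fixed point of $\G$ is force-free on $\R^n$}. We measure the sources by
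\[
A_k=\sum_ir_i^{-C_0k}\|\sigma_i\|_{k+1}\,,\qquad k\geq1\,.
\]

\begin{prop}\label{solve}
There are constants $C_0,c_0>0$ such that the following holds when $\Lambda$ is large and $A_1\leq c_0$.
\begin{enumerate}
\item[(i)] $\G(u)$ is admissible whenever it is defined.
\item[(ii)] If $\G$ is defined on the segment from $u$ to $u'$, then
\begin{align*}
\|\G(u')-\G(u)\|_{L^2}&\leq\tfrac12\|u'-u\|_{L^2}\,,\\
\|\G(u')-\G(u)\|_{C^k(Z\cap Q)}&\leq C_k(1+A_k)\|u'-u\|_{L^2}\,.
\end{align*}
\item[(iii)] For each $k\geq2$ and $A>0$ there is a set $\mathcal B(k,A)$ of admissible fields that contains $U$, is closed in $C^\infty_{\rm loc}$, and is preserved by $\G$, where defined, for every family of sources with $A_k\leq A$. On this set $u-U$ is bounded in $C^k_{\rm loc}$, uniformly in $\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (ii) follows from \eqref{var}, its analogue for the core, and \eqref{off}.

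For (i), Lemma~\ref{tube} and \eqref{core} give $\|\G(u)-U\|_{L^2}\leq A_1+C/\Lambda$. By \eqref{sch} and Lemma~\ref{tube}, it remains to see that $e^{-|q|}\|\omega_*[u]-\omega_*\|_{C^\alpha(B(q,2))}$ tends to zero uniformly as $\Lambda\to\infty$. For large $|q|$ this quantity is at most $Ce^{-0.3|q|}$. On bounded sets $u/\Lambda$ tends in $C^{1,\alpha}$ to the smooth field $\nabla h_2$ near the core, so the projections converge in $C^{1,\alpha}$.

For (iii) we use a weight that decreases quickly along the tubes. Set
\[
H_{k,T}(v)=\sup_q e^{-T\tau(q)}\|v\|_{C^{k,\alpha}(B(q,1/T))}\,.
\]
We choose $T_k$ and $M_k$ by induction on $k$, and define $\mathcal B(k,A)$ by the inequalities $H_{l,T_l}(u-U)\leq M_l$, $2\leq l\leq k$. Assume those with $l<k$ have been imposed. Let $C'$ denote constants that may depend on them, but not on $T$.

Put $\hat u=u/\varsigma$, where $\varsigma=\cosh(\sqrt m\,x_1)+\cosh(\sqrt m\,x_2)$ on $F_1$ and $\varsigma=\Lambda\cosh(\sqrt{m-1}\,y_m)$ on $F_2$. Near the tubes and the core, $\varsigma\geq ce^{4\tau}$, the field $\hat u$ is bounded in $C^{1,\alpha}$, and all derivatives of $U/\varsigma$ grow at most exponentially in $\tau$. Let $q_s$, $0\leq s\leq s_q$, be the trajectory of $\pm\hat u$ from $S$ to a point $q$ in a tube of scale $r$. Then
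\[
\frac{d}{ds}\tau(q_s)\geq cr\,,\qquad s_q-s\leq C\log(1/r)+C\big(\tau(q)-\tau(q_s)\big).
\]

Differentiating $\hat u\cdot\nabla\pi_u=0$ gives a linear transport equation for $D^k\pi_u$, with coefficient $O(k|D\hat u|)$. Its only term with $k$ derivatives of $v=u-U$ is $\varsigma^{-1}D^kv\cdot\nabla\pi_u$. The other source terms, and the values on $S$, involve at most $k-1$ derivatives of $v$ and of $\pi_u$. Let $B'$ be the ball of radius $r^Ce^{-0.3\tau(q)}/T$ about $q$. Its trajectories back to $S$ stay in the balls $B(q_s,1/T)$. Gronwall's inequality, applied successively to $D^2\pi_u,\dots,D^k\pi_u$ and combined with \eqref{Dpi}, gives
\begin{multline*}
\|\pi_u\|_{C^{k,\alpha}(B')}\leq r^{-Ck}\Big(C'e^{C'\tau(q)}\\
+C_k\int_0^{s_q}e^{Ck(\tau(q)-\tau(q_s))-3\tau(q_s)}\|v\|_{C^{k,\alpha}(B(q_s,1/T))}\,ds\Big).
\end{multline*}
Here $C$ is independent of $k$, since the exponential rates involve only the Lipschitz constant of $\hat u$. For large $T$ the integral is at most $C(rT)^{-1}e^{(T-3)\tau(q)}H_{k,T}(v)$.

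In $D^{k-1}d\gamma[u]$, the top derivative $D^k\pi_u$ is multiplied only by $d\sigma$ and $D\pi_u$. Passing from the balls $B'$ to $B(q,2/T)$ costs a factor $r^{-C}T^\alpha e^{0.1\tau}$ in the H\"older seminorm. Hence, for large $C_0$ and $T$,
\begin{multline*}
e^{-T\tau(q)}\|d\gamma[u]\|_{C^{k-1,\alpha}(B(q,2/T))}\\
\leq r^{-C_0k}\|\sigma\|_{k+1}\big(C_kT^{\alpha-1}H_{k,T}(v)+C'T^\alpha\big).
\end{multline*}
The core obeys the same estimate with a constant in place of $r^{-C_0k}\|\sigma\|_{k+1}$. Summing and using \eqref{sch},
\[
H_{k,T}(\G(u)-U)\leq C_k(1+A)T^{\alpha-1}H_{k,T}(v)+C(k,A,T)\,.
\]
Choose $T=T_k$ so that the first coefficient is at most $\frac12$, and put $M_k=2C(k,A,T_k)$.
\end{proof}

\begin{remark}\label{picard}
Every field below is obtained from $U$ by iterating maps $\G$, for increasing families of sources, and passing to limits. Any finite family has all $A_k$ finite. By (iii), the iterates therefore converge in $C^\infty_{\rm loc}$ as soon as they converge in $L^2$. They all lie in $\mathcal B(k,A)$ if the largest family used so far has $A_k\leq A$.
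\end{remark}

By choosing infinitely many sources we can prescribe the return map on $P$. The proof of the following theorem is postponed to Section~\ref{S5}.

\begin{theorem}\label{return}
Let $X$ be a smooth vector field on $P$. If $\Lambda$ and $\Omega$ are large enough, there is an admissible force-free field $u$ such that $\varphi_u^{2\pi}=\varphi_X^{2\pi/\Omega}$ on $P$.
\end{theorem}

\section{Steady Euler flows: proof of Theorems~\ref{T1} and~\ref{T2}}\label{S4}

\subsection{Universality}
Let $u$ be given by Theorem~\ref{return}, and put
\[
e(p,t)=\varphi_u^t\big(\varphi_X^{-t/\Omega}(p)\big).
\]
This map is $2\pi$-periodic in $t$. Since $\delta$, $1/\Lambda$ and $1/\Omega$ are small, it is $C^1$-close to the embedding $(p,t)\mapsto\psi_0^t(p)$ of $P\times\SS^1$. So $e$ is an embedding, and $e_*(X+\Omega\partial_t)=\Omega u$. As $\Omega u$ is force-free, this proves Theorem~\ref{T2}.

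Suppose in addition that there is a smooth map $s:P\to\SS^1$ with $ds(X)=1$, and take $\Omega$ to be an integer. The graph $\{t=\Omega s(p)\}$ is invariant under $X+\Omega\partial_t$, and the induced field is $X$. Thus $X$ itself is realized in $\R^n$.

This applies to $u_0+\partial_s$ on $N\times\SS^1$, and to the suspension flow on the mapping torus of any diffeomorphism of $N$. Both manifolds embed in $\R^{2d+2}$ by Whitney's theorem. Theorem~\ref{T1} and Corollary~\ref{C1} follow.

\subsection{A single solution containing countably many systems}

\begin{cor}
Let $X_i$, $i\in\mathbb N$, be the fields on $N_i\times\SS^1$ associated with time-periodic flows on closed $d$-manifolds $N_i$, and let $n\geq\max\{2d+6,21\}$. There is one steady Euler flow on $\R^n$ that realizes a positive constant multiple of every $X_i$.
\end{cor}

\begin{proof}
Each $N_i\times\SS^1$ embeds in $\R^{2d+1}$, by rotating a copy of $N_i$ contained in a half-space of $\R^{2d}$. Place these manifolds in disjoint balls of $P=\SS^{2d+1}$, and extend each $X_i$ with support in its ball. For rapidly growing integers $k_i$, the field $X=\sum X_i/k_i$ is smooth. Apply Theorem~\ref{T2} with an integer $\Omega$. The graph $\{t=\Omega k_is\}$ over $N_i\times\SS^1$ is invariant and carries $X_i/k_i$.
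\end{proof}

\subsection{Turing machines}
Tao \cite[Proposition 1.10]{T1} constructed a diffeomorphism of $\mathbb T^4$ such that a Turing machine halts on a given input if and only if the orbit of an explicit point enters an explicit open set $O$. By Corollary~\ref{C1}, it is the return map of a steady Euler flow on a compact invariant $5$-manifold in $\R^{21}$. The open arcs from $O$ to the next return form a relatively open subset of this manifold, which is the trace of an open set $\tilde O\subset\R^{21}$. The machine halts if and only if the corresponding fluid particle enters $\tilde O$. We make no claim about the computability of the velocity field.

\section{Flexibility of return maps}\label{S5}

In this section we prove Theorem~\ref{return}. We first show that one source can produce any sufficiently slowly varying change of the return map, and then we iterate.

\subsection{The effect of one source}
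Let $0<b\leq1/100$, to be fixed later, and set
\[
\kappa=b/10\,,\qquad\lambda=r^{b-1}.
\]
Given an admissible field $u$, let $\tilde u$ be its symmetric smoothing on $Q$ at frequency $r^{-1/100}$. Let $\psi^t$ be the flow of $\tilde u$, and $\eta=\|u-\tilde u\|_{C^1(Q)}$. For a field $w$ on $Z$, define the Melnikov integral
\[
\LL w(p)=\int_0^{2\pi}D\psi^{2\pi-t}(\psi^t(p))\,w(\psi^t(p))\,dt\,,\qquad p\in P\,.
\]
It is the first variation of $\psi^{2\pi}|_P$ in the direction $w$.

\begin{prop}\label{step}
Let $r$ be small and let $\phi$ be a diffeomorphism of $P$. Assume that $\eta\leq r^{10}$, and that $|\varphi_u^{2\pi}-\phi|\leq r^{10}$ on $P$. Let $f:P\to Z$ satisfy $\|f\|_k\leq C_k\lambda^k$ for all $k$. Then there is a source $\sigma$ of scale $r$ with the following properties.
\begin{enumerate}
\item[(a)] It escapes for every admissible $u'$ with $\|u'-u\|_{C^0(Q)}\leq r^{10}$.
\item[(b)] $\|\sigma\|_k\leq C_kr^{-2k-2}$ for all $k$, and $\|\gamma[u]\|_{L^2}\leq r^{1/2}$.
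\item[(c)] $\LL\PP\gamma[u]=f+R+R^*$, where $\|R\|_k\leq C_kr^{2\kappa}\lambda^k$ for all $k$ and $\|R^*\|_0\leq r^{-C}\eta$.
\end{enumerate}
The constants do not depend on $u$ or $\phi$.
\end{prop}

\begin{proof}
Choose points $p_i\in P$ and functions $\chi_i$ on $\Sigma$ such that $\sum\chi_i=1$ on $P$, $\|\chi_i\|_k\leq C_k\lambda^k$, and the supports lie in the balls $B(p_i,2/\lambda)$ and have bounded overlap.

On $Z$ the fields $u$ and $\tilde u$ have Lipschitz constant $\bar C$. So for $|t|\leq2\mu^{-1}\log(1/r)$, their trajectories through $p\in P$ stay within $r^9$ of the concatenation of the arcs $\psi^{[0,2\pi]}(\phi^j(p))$, $j\in\mathbb Z$. In particular, along them $\big||z|-1\big|\leq1/10$, $|y|\leq\rho/10$ and $\frac12\leq\dot\theta\leq2$.

Let $B_t(p)$ be the derivative of $\psi^t$ in $x$ at $p$. It is diagonal, and its entries expand and contract at rates between $0.99\mu$ and $1.01\mu$. Let $g_t(p)\in Z$ be the gradient at $\psi^t(p)$ of the function obtained by transporting $\ell|_\Sigma$ from a neighborhood of $p$ along $\tilde u|_Z$. Then $|g_t|^{\pm1}\leq\bar Ce^{\bar C|t|}$.

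\medskip\noindent
{\bf Step 1: Choose profiles that miss the slit.}
Fix an even smooth function $\vartheta\geq0$, not identically zero, supported in $\{1\leq|s|\leq2\}$. For each $i$ and each $\nu=1,\dots,m+2$, put
\[
\vartheta_{i\nu}(x)=\vartheta(x_1'/\Gamma^+)\,\vartheta(x_2'/\Gamma^-)\,,\qquad x'=B_{t_\nu}(p_i)\,x\,,
\]
where $\Gamma^\pm\in\{1,e^{\sqrt\mu}\}$ depend on $(i,\nu)$ and are to be chosen.

Consider the $\tilde u$-trajectories that start in $(r\supp\vartheta_{i\nu})\times\supp\chi_i$. At time $t_\nu$, both $|x_1|/(r\Gamma^+)$ and $|x_2|/(r\Gamma^-)$ lie in $[\frac12,3]$. Hence they cross $S$ at a time $t_\nu+O(\mu^{-1/2})$, with $r/2\leq|x|\leq3e^{\sqrt\mu}r$.

From these crossing points follow $u$ forward until $|x_1|=\rho$, keeping the same time origin. Compare with $\zeta_i(t)=(z_i(t),y_i(t)):=\varphi_u^t(p_i)$. By \eqref{hyp}, \eqref{tan} and Gronwall's inequality,
\[
|\zeta-\zeta_i|\leq r^{1/2}+\bar C|x_1|/\mu+x_1^2\,,\qquad|z-z_i|\leq\bar C/\mu\,.
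\]
So $|y|\leq\rho/4$ and $\big||z|-1\big|\leq1/5$ along the way. The H\"older bound in \eqref{hyp} gives $\int|a_1(x,\zeta)-a_1(0,\zeta_i)|\,dt\leq\bar C$. Consequently the exit time $t_e$ satisfies
\[
\Big|\int_{t_\nu}^{t_e}a_1(0,\zeta_i(t))\,dt-\log(\rho/r)+\log\Gamma^+\Big|\leq\bar C\,.
\]
For each value of $\Gamma^+$, and independently of $\Gamma^-$, the exit angles therefore lie in an arc of length $\bar C/\mu$. The two arcs are at least $\mu^{-1/2}/3$ apart. We choose $\Gamma^+$ so that its arc is at distance at least $2\mu^{-3/4}$ from $\pi$. We choose $\Gamma^-$ in the same way, using backward trajectories.

Replacing $u$ by a field $u'$ as in (a) moves these trajectories by at most $r^8$. So (a) holds for any source supported on the crossing points above.

\medskip\noindent
{\bf Step 2: Define the source.}
Let $K_0$ be the modified Bessel function. It is positive, and $e^{-2s}\leq K_0(s)\leq e^{-s}$ for large $s$. For large $L$, and $p\in P$ within $r^{1/2}$ of $p_i$, set
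\[
W_{i\nu}(t,p)=\frac{L^2|g_t|^2}{2\pi}\int_{\R^2}K_0\Big(L|g_t|\sqrt{x_1^2+x_2^2}\Big)\,\vartheta_{i\nu}(B_t^{-1}x)\,dx\,,
\]
with $g_t$ and $B_t$ evaluated at $p$.

If $|t-t_\nu|\leq1/\mu$, the integrand is supported in $\{|x|\leq\bar Ce^{\sqrt\mu}\}$. Hence $W_{i\nu}\geq e^{-C_1L}$ with $C_1=\bar Ce^{\sqrt\mu}$. If $s=|t-t_\nu|\geq\mu^{-1/3}$, it is supported in $\{|x|\geq\frac12e^{0.99\mu s}\}$, on a set of area at most $Ce^{0.02\mu s}$. Hence $W_{i\nu}\leq\exp(-Le^{\mu s/2})$. In this second case $e^{\mu s/2}\geq10C_1$, as $\mu$ is large. We define $L$ by $e^{-C_1L}=r^\kappa$ and obtain
\begin{equation}\label{W}
\int_0^{2\pi}W_{i\nu}\,dt\geq cr^\kappa\,,\qquad W_{i\nu}\,|g_t|\leq Cr^{5\kappa}e^{-|t|}\ \text{ if }|t-t_\nu|\geq\mu^{-1/3}.
\end{equation}

Now put
\[
M_{i\nu}=-\int_0^{2\pi}W_{i\nu}(t,p_i)\,D\psi^{2\pi-t}(\psi^t(p_i))\,g_t(p_i)\,dt\,.
\]
By \eqref{W}, the weight is concentrated near $t_\nu$. So $M_{i\nu}/\int_0^{2\pi}W_{i\nu}\,dt$ is close to $-D\psi_0^{2\pi}(p_0)V(t_\nu)$. Here we use that $P$ is close to $p_0$, that $\delta$ is small, and that $\mu$ and $\Lambda$ are large. By Lemma~\ref{span} and the choice of the $t_\nu$, for each $i$ the vectors $M_{i\nu}$ form a basis of $Z$ whose dual basis is $O(r^{-\kappa})$.

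Extend $f$ to a neighborhood of $P$ in $\Sigma$ by a fixed retraction, and write
\[
\chi_if=\sum_\nu c_{i\nu}M_{i\nu}\,,\qquad\|c_{i\nu}\|_k\leq C_kr^{-\kappa}\lambda^k\,.
\]
With $\xi=L/r$, consider on $\R^2\times\Sigma$ the $1$-form
\[
\sum_{i,\nu}c_{i\nu}\,\vartheta_{i\nu}(x/r)\cos(\xi\ell)\,d\ell\,.
\]
Let $\tilde\gamma$ be its pull-back by the projection along $\tilde u$. This is unambiguous, because every trajectory from the support meets $S$ before it returns to $\R^2\times\Sigma$, and meets $S$ only once. We define $\sigma$ to be the restriction of $\tilde\gamma$ to $S$. Property (a) holds by Step 1. The first bound in (b) is immediate, since $S$ is reached in time less than $2\pi$.

Write $\gamma=\gamma[u]$. Split $\K=\K_1+\K_2$ with a radial cutoff at scale $1/\lambda$, so that $\K_1$ is supported in $\{|q|\leq2/\lambda\}$ and $\K_2$ in $\{|q|\geq1/\lambda\}$. Define
\[
R^*=\LL\big(\K_1*(\gamma-\tilde\gamma)\big)\,,\qquad R=\LL\big(\K_1*\tilde\gamma+\K_2*\gamma\big)-f\,.
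\]
Both $\gamma$ and $\tilde\gamma$ are pull-backs of $\sigma$ and vanish for $|x|<r/4$. By Gronwall's inequality they differ by at most $r^{-C}\eta$ for $|x|\leq2/\lambda$. This gives the bound for $R^*$.

\medskip\noindent
{\bf Step 3: Estimate the far field.}
On $S$ we have $|\gamma|\leq Cr^{-\kappa}$. The form $\gamma$ is invariant under $u$, and $|Du|\leq1.005\mu$. So \eqref{hyp} shows that on the part of the tube where $|x|\leq\rho$,
\begin{equation}\label{size}
|\gamma|\leq Cr^{-\kappa}(|x|/r)^{1.1}\,,\qquad|x_1x_2|\leq Cr^2(|x|/r)^{0.1}\,.
\end{equation}
In the nozzle $|\gamma|$ grows by a further factor at most $Ce^{0.3\tau}$. Thus $\int|\gamma|^2dt\leq Cr^{-2\kappa-2.2}$ along each trajectory. The $\zeta$-projection of $\supp\sigma$ lies within $C/\lambda$ of $\psi^{[0,2\pi]}(P)$, which has codimension at least two in $Z$. So the flux through $\supp\sigma$ is at most $Cr^2\lambda^{-2}$. This completes the proof of (b). It also gives
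\begin{equation}\label{fark}
\|\K_2*\gamma\|_k\leq C_k\lambda^{k+n/2}.
\end{equation}

Next we bound $\K_2*\gamma$ at points of $Z$. The region $|x|\geq\rho$ contributes $O(r^{1/2})$ by (b). We have $\int|\K_2|\,d\zeta\leq C\max(|x|,1/\lambda)^{-2}$. By \eqref{size}, a dyadic shell $|x|\sim s\leq\rho$ then contributes at most $Cr^{2-\kappa}(s/r)^{1.2}\max(s,1/\lambda)^{-2}$. Summing over the shells,
\begin{equation}\label{far0}
|\K_2*\gamma|\leq Cr^{-\kappa}(r\lambda)^{0.8}=Cr^{7\kappa}\quad\text{on }Z\,.
\end{equation}

\medskip\noindent
{\bf Step 4: Compute the near field.}
Fix $q_0=\psi^t(p)$, with $p\in P$ and $0\leq t\leq2\pi$. A point of $\supp\tilde\gamma\cap B(q_0,2/\lambda)$ is reached from $\R^2\times\Sigma$ in a signed time $s$ with $e^{\mu|s|}\leq Cr^{-1.02b}$. During this time its trajectory stays within $r^{1/2}$ of that of $q_0$. So $s=s_j+o(1)$, where $s_j=t+2\pi j$ for an integer $j$. Accordingly $\tilde\gamma=\sum_j\tilde\gamma_j$ on this ball, with
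\[
\tilde\gamma_j=G\cos(\xi\Psi)\,,\qquad\Psi=\ell\circ\Pi\,,\qquad G=\sum_{i,\nu}c_{i\nu}(\Pi)\,\vartheta_{i\nu}(Y/r)\,d\Psi\,.
\]
Here $(Y,\Pi)$ is the local projection to $\R^2\times\Sigma$ with flight time close to $s_j$. Since $b\leq1/100$, its derivatives of order $k$ are $O(r^{-k/20})$.

By symmetry, $Y$ and $\partial_x\Pi$ vanish on $Z$. Put $p^j=\phi^{-j}(p)$, $B=B_{s_j}(p^j)$ and $g=g_{s_j}(p^j)$. At $q_0$ we have $|D\Pi|\leq\bar Ce^{\bar C|s_j|}$ and, up to errors $O(r^8)$,
\[
\Pi=p^j\,,\qquad\Psi=0\,,\qquad DY=B^{-1}dx\,,\qquad d\Psi=g\,.
\]
Taylor's formula gives, for $q=(x,\zeta)$ with $|q|\leq2/\lambda$,
\begin{multline*}
\tilde\gamma_j(q_0+q)=\sum_{i,\nu}c_{i\nu}(p^j)\,\vartheta_{i\nu}(B^{-1}x/r)\cos(\xi g\cdot\zeta)\,g\\
+O\big(r^{1/2-\kappa}+r^{-\kappa}e^{\bar C|s_j|}\lambda|q|\big).
\end{multline*}
All terms are supported over a set of $x$ of area at most $Cr^2e^{0.02\mu|s_j|}$, on which
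\begin{equation}\label{dist}
|x|\geq cr\,e^{0.99\mu|s_j|}.
\end{equation}
We have $\int|q|^{-n}d\zeta\leq C|x|^{-2}$ and $\int|q|^{1-n}d\zeta\leq C|x|^{-1}$. So the error terms contribute $O(r^{-\kappa}r\lambda\,e^{-\mu|s_j|/2})$ to $\K_1*\tilde\gamma_j(q_0)$. Replacing $\K_1$ by $\K$ in the main term makes an error of the same size, because $|\K_2|\leq C\lambda|q|^{1-n}$.

The Fourier transform in $\zeta$ of the fundamental solution of $-\Delta$, at the frequency $\xi g$, is $\frac1{2\pi}K_0\big(\xi|g|\sqrt{x_1^2+x_2^2}\big)$. Therefore
\[
\int\K(x,\zeta)\,g\cos(\xi g\cdot\zeta)\,d\zeta=-\frac{\xi^2|g|^2}{2\pi}K_0\Big(\xi|g|\sqrt{x_1^2+x_2^2}\Big)\,g\,.
\]
Integrating in $x$ and summing over $j$, we conclude that
\[
\K_1*\tilde\gamma(q_0)=-\sum_j\sum_{i,\nu}c_{i\nu}(p^j)\,W_{i\nu}(s_j,p^j)\,g_{s_j}(p^j)+O(r^{9\kappa})\,.
\]
By \eqref{W}, the terms with $j\neq0$ add up to $O(r^{4\kappa})$. Insert the term $j=0$ in the definition of $\LL$. Replacing $p$ by $p_i$ in $W_{i\nu}$, $g_t$ and $D\psi^{2\pi-t}$ makes an error $O(r^{1/2})$, and what remains is $\sum c_{i\nu}(p)M_{i\nu}=f(p)$. Together with \eqref{far0}, this proves
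\begin{equation}\label{R0}
\|R\|_0\leq Cr^{4\kappa}.
\end{equation}

\medskip\noindent
{\bf Step 5: Show that the error has frequency $\lambda$.}
We claim that for all $l$ and all $\epsilon>0$,
\begin{equation}\label{Rl}
\|R\|_l\leq C_{l,\epsilon}\,r^{-n}(\lambda r^{-\epsilon})^l.
\end{equation}
By \eqref{fark}, it is enough to consider the $O(\log(1/r))$ functions
\[
p\mapsto\int\K_1(q)\,\tilde\gamma_j(\psi^t(p)+q)\,dq\,.
\]
Let $\partial$ denote a derivative in $p$ or $\zeta$. As $Y$ vanishes on $Z$, we have $|\partial^lY|\leq C_lr^{-(l+1)/10}/\lambda$. Also $|\partial\Pi|\leq Ce^{\bar C|s_j|}$ and $|\partial^l\Pi|\leq C_lr^{-l/10}$. Hence
\[
|\partial^lG|\leq C_l\,r^{-1}\big(\lambda e^{\bar C|s_j|}\big)^l.
\]
At $q=0$, the phase $\Psi$ is $O(r^8)$ as a function of $p$. By interpolation its $p$-gradient there is $O(r^3)$. So $|\partial_p\Psi|\leq Cr^{-1/5}/\lambda$ for $|q|\leq2/\lambda$, and $\xi|\partial_p^l\Psi|\leq C_l\lambda^l$ for every $l\geq1$. This proves the bound \eqref{Rl} for the terms with $e^{\mu|s_j|}\leq r^{-\epsilon}$.

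For the other terms we integrate by parts in $\zeta$. We have $|\nabla_\zeta\Psi|\geq ce^{-\bar C|s_j|}$. Each $\zeta$-derivative of $\K_1$, of $G$ or of $\nabla_\zeta\Psi$ costs at most $Ce^{\bar C|s_j|}/|x|$, since $\lambda\leq2/|x|$. By \eqref{dist}, each integration by parts therefore gains a factor
\[
Ce^{\bar C|s_j|}/(\xi|x|)\leq Ce^{-\mu|s_j|/2}\leq Cr^{\epsilon/2}.
\]
These terms are thus smaller than any power of $r$. By interpolation, so are their derivatives. This proves \eqref{Rl}.

Finally, interpolation between \eqref{R0} and \eqref{Rl} gives
\[
\|R\|_k\leq Cr^{4\kappa(1-k/l)-nk/l-\epsilon k}\lambda^k.
\]
Taking $l$ large and $\epsilon$ small in terms of $k$, we obtain (c).
\end{proof}

\subsection{Proof of Theorem~\ref{return}}
Let $\phi=\varphi_X^{2\pi/\Omega}$. It is bounded in every $C^k$ norm, uniformly for $\Omega\geq1$. With $C_0$ as in Proposition~\ref{solve}, fix
\[
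C_2=C_0+7\,,\qquad c_2=1/(400C_2)\,,\qquad b=c_2/3\,.
\]
Then fix a large exponent $J_0$, and after it a large integer $j_0$. For $j\geq j_0$ put
\[
r_j=1/j!\,,\qquad\lambda_j=r_j^{b-1}.
\]
We construct admissible force-free fields $u_j$, and write
\[
E_j=\varphi_{u_j}^{2\pi}|_P-\phi\,,\qquad\epsilon_j=\|E_j\|_0\,.
\]

The first field $u_{j_0}$ is the fixed point of $\G$ with no sources, obtained by iteration from $U$. By \eqref{core}, $u_{j_0}-U$ is $O(1/\Lambda)$ in $L^2$, and it is harmonic near $Q$. Hence
\begin{equation}\label{start}
E_{j_0}\to0\ \text{ in }C^\infty\ \text{ as }\Lambda,\Omega\to\infty\,.
\end{equation}

\medskip\noindent
{\bf Step 1: Add a source.}
Suppose that $u_j$ has been constructed as a fixed point for sources $\sigma_{j_0},\dots,\sigma_{j-1}$, and that
\begin{equation}\label{ind}
\epsilon_i\leq r_i^{J_0}\qquad(j_0\leq i\leq j)\,.
\end{equation}
If $\epsilon_j=0$ we are done. Otherwise apply Proposition~\ref{step} to $u_j$, at scale $r_j$, with $f=-\mathcal S_{\lambda_j}E_j/\epsilon_j$. Let $\sigma_j$ be $\epsilon_j$ times the resulting source. Let $u_{j+1}$ be the limit of the iterates of $u_j$ under the map $\G$ of the enlarged family.

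Let us check that this is legitimate. By (b), if $\epsilon_i\leq Mr_i^J$ for the sources in use, then
\begin{equation}\label{Ak}
A_k\leq C_kM\sum_{i\geq j_0}r_i\qquad(1\leq k\leq J/C_2)\,.
\end{equation}
In particular $A_1\leq c_0$. By Remark~\ref{picard}, applied to the sources with $i<j$, the field $u_j$ is bounded in $C^k$ near $Q$ for $k=\lfloor J/C_2\rfloor$. So its smoothing error satisfies
\begin{equation}\label{eta}
\eta_j\leq C(J,M)\,r_j^{(k-1)/100}.
\end{equation}
With $J=J_0$ and $M=1$, this gives the hypotheses of Proposition~\ref{step}.

For the new map, $\G(u_j)-u_j=\PP\gamma_j[u_j]$. By the contraction property, the iterates stay within $2r_j^{1/2}\epsilon_j$ of $u_j$ in $L^2$ as long as they are defined. They are then within $r_i^{J_0}$ of $u_i$ in $L^2$, for each $i\leq j$. Admissible fields are uniformly Lipschitz near $Q$, so the distance in $C^0(Q)$ is at most $Cr_i^{2J_0/(n+2)}\leq r_i^{10}$. By (a), all the sources escape for these iterates and on the segments between them. Thus $u_{j+1}$ exists, and
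\begin{equation}\label{inc}
\|u_{j+1}-u_j\|_{L^2}\leq2r_j^{1/2}\epsilon_j\,.
\end{equation}

Near $Q$, the field $u_{j+1}-u_j$ is harmonic in $\{|x|<r_j/4\}$. So its $C^l$ norm on $Z\cap Q$ is at most $C_lr_j^{-l-n/2}\epsilon_j$. Summing these bounds and using \eqref{ind}, we find $\|u_{j+1}\|_{C^l(Z\cap Q)}\leq C_lr_j^{1-l}$ for $l\geq1$. Consequently
\begin{equation}\label{crude}
\|E_j\|_l+\|E_{j+1}\|_l\leq C_l\,r_j^{-l}\qquad\text{for all }l\,.
\end{equation}

\medskip\noindent
{\bf Step 2: Decompose the new error.}
Assume \eqref{ind}, and also that $\epsilon_i\leq Mr_i^J$ for $i\leq j$, with some $J\geq J_0$ and $M\geq1$. In Steps 2 and 3, multiplicative constants may depend on $J$ and $M$, but not on $j$, $j_0$, $\Lambda$ or $\Omega$. The exponent in $r_j^{-C}$ does not depend on $J$ or $M$.

Subtract the equations for the trajectories of $u_{j+1}$ and $u_j$ in $Z$, and compare the result with the linearized equation of $\tilde u_j$. This gives
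\[
E_{j+1}-E_j=\LL(u_{j+1}-u_j)+O\big(r_j^{-C}(\epsilon_j+\eta_j)\epsilon_j\big)\quad\text{in }C^0.
\]
Moreover $u_{j+1}-u_j=\PP\gamma_j[u_j]+w$, where $w=\G(u_{j+1})-\G(u_j)$. By Proposition~\ref{solve}(ii), \eqref{Ak} and \eqref{inc}, the field $w$ is $O(r_j^{1/2}\epsilon_j)$ in $C^{\lfloor J/C_2\rfloor}(Z\cap Q)$. Split it on $Z$ as $\mathcal S_{\lambda_j}w+(w-\mathcal S_{\lambda_j}w)$. Using (c) and \eqref{eta}, we obtain
\begin{equation}\label{split}
E_{j+1}=(E_j-\mathcal S_{\lambda_j}E_j)+R_j'+R_j''\,,
\end{equation}
where $R_j'=\epsilon_jR+\LL\mathcal S_{\lambda_j}w$ and
\begin{gather*}
\|R_j'\|_l\leq C_l\,r_j^{2\kappa}\lambda_j^l\,\epsilon_j\quad\text{for all }l\,,\\
\|R_j''\|_0\leq Cr_j^{J+J/(100C_2)-C}\leq Cr_j^{(1+3c_2)J}.
\end{gather*}
The last inequality holds because $J_0$ is large.

By \eqref{crude} and \eqref{split}, we also have $\|R_j''\|_l\leq C_lr_j^{-l}$ for all $l$. Put $k=\lceil(1+c_2)J\rceil$. Interpolation gives $\|R_j''\|_k\leq Cr_j^{(1+3c_2)J-k-1}$. Therefore
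\begin{equation}\label{R2}
\|R_j''\|_k+\lambda_j^k\|R_j''\|_0\leq C\,.
\end{equation}

\medskip\noindent
{\bf Step 3: Improve the rate.}
Set $\Theta_j=1+\|E_j\|_k+r_j^{2\kappa}\lambda_j^k\epsilon_j$. From \eqref{split} and \eqref{R2},
\[
\|E_{j+1}\|_k+\lambda_j^k\epsilon_{j+1}\leq C\Theta_j\,.
\]
The factor $r_{j+1}^{2\kappa}(\lambda_{j+1}/\lambda_j)^k\leq r_{j+1}^{2\kappa}(j+1)^k$ is bounded. So $\Theta_{j+1}\leq C\Theta_j$, and the same holds at all earlier steps. Since $(1-b)(1+c_2)\geq1+c_2/2$, we have $\lambda_j^{-k}\leq r_j^{J+2}$. It follows that
\begin{equation}\label{gain}
\epsilon_{j+1}\leq C^{j+1}\,\Theta_{j_0}\,r_j^{J+2}\leq C_3(J,M)\,\Theta_{j_0}\,r_{j+1}^{J+1}\,,
\end{equation}
because $C^{j+1}(j+1)^{J+1}/j!$ is bounded.

\medskip\noindent
{\bf Step 4: Conclusion.}
Take first $J=J_0$ and $M=1$. Choose $j_0$ so large that $2C_3(J_0,1)\,r_{j_0}\leq1$. By \eqref{start}, for all large $\Lambda$ and $\Omega$ we have $\Theta_{j_0}\leq2$ and $\epsilon_{j_0}\leq r_{j_0}^{J_0}$. Then \eqref{gain} propagates \eqref{ind}, so the construction continues for all $j$.

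With the sequence now fixed, \eqref{gain} shows that $\epsilon_j=O(r_j^J)$ implies $\epsilon_j=O(r_j^{J+1})$, for every $J\geq J_0$. Hence $\epsilon_j$ decays faster than any power of $r_j$. By \eqref{Ak}, each $A_k$ stays bounded as sources are added. By Remark~\ref{picard}, the sequence $u_j$ is bounded in $C^k_{\rm loc}(\R^n)$ for every $k$.

By \eqref{inc}, $u_j-U$ converges in $L^2$. So $u_j$ converges in $C^\infty_{\rm loc}$ to an admissible field $u$. This field is force-free because every $u_j$ is. Since $E_j\to0$, we have $\varphi_u^{2\pi}=\phi$ on $P$. \qed

\section{Final remarks}\label{S6}

\subsection{Behavior at infinity}
The flows constructed here are unbounded, and particles in the nozzles reach infinity in finite time. No version of Theorem~\ref{T1} can hold for force-free fields of finite energy. Indeed, such a field satisfies $\Div(u\otimes u-\frac12|u|^2I)=0$. Test this equation against $q\,\chi(q/s)$, where $\chi$ is a cutoff function, and let $s\to\infty$. The result is $(1-\frac n2)\int|u|^2=0$, so $u=0$ when $n\geq3$. For $n=3$ this is a case of the Liouville theorem of Nadirashvili \cite{Na}, and the argument is that of Chae and Constantin \cite{CC}.

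\subsection{Open questions}
We do not know whether exact universality holds for Euclidean flows of finite energy with non-constant Bernoulli function, or on flat tori and round spheres. On a closed manifold almost every stream line is recurrent, so the vorticity of a tube can no longer be prescribed freely. The bound $n\geq21$ was chosen to simplify the estimates in the nozzles, and we have not tried to optimize it. The exact realization of area-preserving maps by Beltrami fields in $\R^3$, asked about in \cite{BFP}, is not covered by our method.

\end{document}
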